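\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LP}{\mathcal{L}_P}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\begin{abstract}
We prove that a closed embedded minimal hypersurface of $S^{n+1}$, $n\geq 2$, which is symmetric about one hyperplane is joined to a multiplicity one equator by an eternal integral Brakke flow. If the normals of its hyperplanes of symmetry span $\R^{n+2}$, it is joined to every equator. This applies to all minimal Clifford hypersurfaces and to all Lawson surfaces $\xi_{m,l}$. We prove the analogous statements for the parabolic Allen-Cahn equation, for every value of the parameter for which ground states exist. No bound on area, energy or Morse index is assumed. The classification of minimal hypersurfaces of low area, used in earlier work of Chen and Gaspar, is replaced by a rigidity theorem for stationary varifolds whose chords omit an open set of directions.
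\end{abstract}

\title[Flows from symmetric minimal hypersurfaces to equators]{Mean curvature flow and Allen-Cahn flow from reflection symmetric minimal hypersurfaces to equators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article concerns connecting orbits of the \emph{parabolic Allen-Cahn equation}
\begin{equation}\label{PAC}
\e\,\partial_t u=\e\Delta u-\frac1\e W'(u),\qquad W(u)=\frac14(1-u^2)^2, \tag{PAC}
\end{equation}
and of the \emph{mean curvature flow} (MCF) in the unit sphere $S=S^{n+1}\subset\R^{n+2}$, $n\geq2$. These are the gradient flows of the Allen-Cahn energy and of the area. By work of Ilmanen \cite{I93} and Tonegawa \cite{T03}, the first converges as $\e\downarrow0$ to the second, understood in the sense of Brakke \cite{Brakke}. The lowest nontrivial critical points of the area are the equators. Those of the energy are the \emph{ground states} $g_y$, one for each hemisphere $H_y=\{x\in S: x\cdot y>0\}$; see \cite{CGGM}. We ask which other critical points flow to them.

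Chen and Gaspar \cite{CG1} constructed, for small $\e$, a two-parameter family of orbits of \eqref{PAC} in $S^3$ from the solution vanishing on a Clifford torus to ground states. In the limit they obtained Brakke flows from the torus to a two-parameter family of equators. In \cite{CG2} they showed by Morse theory that every ground state is reached. Chen \cite{C24} found a circle of Brakke flows from the Clifford hypersurface $S^1\times S^{n-1}$ to equators. Recently, using the solution of the Solomon--Yau conjecture \cite{OAI}, Chen \cite{C26} treated the Clifford hypersurface of least area in each dimension. For small $\e$ its Allen-Cahn approximation flows to every ground state, and the hypersurface itself flows to a family of equators of dimension at most $n$.

In \cite{CG1,CG2,C26} the forward limit is identified by an area gap, which in $S^3$ is the theorem of Marques and Neves \cite{MN}. A flow that starts higher has no such protection. It could stop at another minimal hypersurface, at a singular one, or at an equator with multiplicity. We show that a single reflection symmetry is enough to avoid all of these. Write $r_e(x)=x-2(x\cdot e)e$ for $e\in S$, and $\pi_F$ for the orthogonal projection onto a subspace $F$.

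\begin{thm}\label{thm1}
Let $\Sigma=\partial\Omega\subset S^{n+1}$ be a closed embedded minimal hypersurface, other than an equator, and suppose that
\[F=\operatorname{span}\{e\in S: r_e(\Sigma)=\Sigma\}\neq\{0\}.\]
For every unit vector $p\in F$ there are a point $y\in S$, an integral Brakke flow $\{\mu_t\}_{t\in\R}$, and an $L^1$-continuous family of sets $\Omega_t$ with $|D\one_{\Omega_t}|\leq\mu_t$, such that:
\begin{enumerate}
\item[(i)] for large $|t|$, the set $\Omega_t$ is a smooth domain and $\mu_t=\Hn\llcorner\partial\Omega_t$;
\item[(ii)] $\Omega_t$ converges smoothly to $\Omega$ as $t\to-\infty$, and to $H_y$ as $t\to+\infty$;
\item[(iii)] $\pi_Fy$ is a positive multiple of $p$.
\end{enumerate}
In particular, if $F=\R^{n+2}$, then $\Sigma$ is joined to every equator, with either orientation.
\end{thm}

The Clifford hypersurfaces are invariant under all coordinate reflections. The Lawson surfaces \cite{Lawson} and the surfaces of Karcher, Pinkall and Sterling \cite{KPS} are invariant under the reflections in the faces of a spherical tetrahedron (see also \cite{CS}). Hence we obtain:

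\begin{coro}
Every Clifford hypersurface $S^m(\sqrt{m/n})\times S^{n-m}(\sqrt{(n-m)/n})$ with $1\leq m<n$, every Lawson surface $\xi_{m,l}$ with $m,l\geq1$, and every Karcher--Pinkall--Sterling surface is joined to any prescribed equator by an eternal integral Brakke flow, which is smooth and has multiplicity one for large $|t|$.
\end{coro}

Thus minimal surfaces of every genus in $S^3$ flow to every great sphere. For the Clifford torus, the two-parameter family of limits in \cite{CG1} is enlarged to all equators. Our second theorem is the counterpart for \eqref{PAC}. Its range of $\e$ is exactly the range in which the solutions $g_y$ exist.

\begin{thm}\label{thm2}
Let $0<\e<(n+1)^{-1/2}$, and let $u^-$ be a stationary solution of \eqref{PAC}, other than $\pm1$ and the ground states. Suppose that
\[F=\operatorname{span}\{e\in S: u^-\circ r_e=u^-\}\neq\{0\}.\]
There are a continuous family $\{u_p\}_{p\in F\cap S}$ of eternal solutions of \eqref{PAC} and a continuous map $y\colon F\cap S\to S$ such that, smoothly,
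\[\lim_{t\to-\infty}u_p(\cdot,t)=u^-\qquad\text{and}\qquad\lim_{t\to+\infty}u_p(\cdot,t)=g_{y(p)}.\]
The map $\pi_F\circ y$ is homotopic in $F\setminus\{0\}$ to the inclusion. In particular, if $F=\R^{n+2}$, then $y$ has degree one and $u^-$ is joined to every ground state.
\end{thm}

For the standard potential, the Allen-Cahn connection theorems of \cite{CG2,C26} are the case in which $\e$ is small and $u^-$ approximates a Clifford hypersurface of least area. When $u^-$ has Morse index $1+\dim F$, as it does in that case, we also determine which of the orbits leaving it exponentially fast end at ground states (Proposition \ref{complete}). Unlike \cite{CG1}, we do not obtain the Brakke flows as limits of eternal solutions of \eqref{PAC}, and we assert unit density only for large $|t|$.

\subsection*{Outline of the proof}
The first eigenfunction of the linearized operator that is odd under a symmetry $r_e$ is unstable. Adapting the construction of Choi and Mantoulidis \cite{CM}, we produce ancient solutions whose leading term contains this mode. They are strictly larger than their reflection on one side of the mirror. This inequality is preserved in time, and it holds also for all nearby mirrors. For \eqref{PAC}, the rotating plane method then shows that the limit is $\pm1$ or a ground state. Salda\~na and Weth \cite{SW} used this method to deduce asymptotic axial symmetry from a reflection inequality. Solutions that avoid $\pm1$ are found by a connectedness argument, as in \cite{CG1}.

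For the MCF, we continue the ancient solutions through singularities by means of \eqref{PAC}, and select one by a degree argument. The reflection inequalities imply that no chord of the evolving hypersurface is nearly parallel to $e$. Near the mirror the hypersurface is then a Lipschitz graph, as in the Aleksandrov reflection of Chow and Gulliver \cite{ChG}; see \cite{BIS} for reflection arguments in spheres. The main step is to show that a stationary limit with this property is a multiplicity one equator. For this we compare it with its mirror image in the hyperbolic metric of the hemisphere. This step draws on the two-piece property of Ros \cite{Ros}, on the conformal distance and cutoff arguments of Naff and Zhu \cite{NZ}, and on Ilmanen's use of distance functions on singular minimal hypersurfaces \cite{I96}. The computation is made with a two-point function, in the spirit of \cite{Brendle}.

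\subsection*{Organization}
Section \ref{sec:prelim} collects the results that we quote and introduces the reflection inequalities. Section \ref{sec:gradient} constructs the ancient solutions and studies \eqref{PAC} for fixed $\e$. Section \ref{sec:limit} contains the rigidity theorem and the convergence of the limit flows. The two theorems are proved in Section \ref{sec:main}.

\subsection*{Notation}
The following symbols are used repeatedly.
\begin{center}
\begin{tabular}{ll}
$H_e$, $\partial H_e$, $r_e$ & open hemisphere centered at $e$, its equator, reflection in $e^\perp$.\\[2pt]
$|\Omega|$, $\partial^*\Omega$, $\nu_\Omega$ & volume, reduced boundary and inner unit normal of $\Omega$.\\[2pt]
$\|V\|$ & weight measure of a varifold $V$.\\[2pt]
$\nu_P$ & a unit normal in $T_xS$ to an $n$-plane $P\subset T_xS$.\\[2pt]
$\nabla^P$, $\tr_P$ & projection of the gradient onto $P$, trace over $P$.\\[2pt]
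$\sigma$ & the constant $\int_{-1}^1\sqrt{W/2}$.
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{Brakke flows}
We refer to \cite{Brakke,I94} for the definitions. It is convenient to record the enclosed region, as in the enhanced motions of \cite{I94}.

\begin{defi}
A \emph{phase flow} with bound $\Lambda$ is a family $(\mu_t,\Omega_t)_{t\geq t_0}$, where $\{\mu_t\}$ is an $n$-dimensional integral Brakke flow in $S$, the sets $\Omega_t$ have finite perimeter, and
\[|D\one_{\Omega_t}|\leq\mu_t,\qquad \mu_t(S)\leq\Lambda,\qquad|\Omega_t\triangle\Omega_s|\leq\Lambda|t-s|^{1/2}.\]
It \emph{starts from} a smooth domain $D$ if $\Omega_{t_0}=D$ and $\mu_{t_0}=\Hn\llcorner\partial D$. For a.e.\ $t$, we write $V_t$ for the integral varifold with weight $\mu_t$.
\end{defi}

We use four known facts.
\begin{enumerate}
\item[(F1)] \emph{Compactness} (\cite[7.1]{I94} and compactness in $BV$). A sequence of phase flows with a common bound has a subsequence converging to a phase flow, in the sense that $\mu^i_t\to\mu_t$ and $\Omega^i_t\to\Omega_t$ in $L^1$ for all $t$. For a.e.\ $t$, a further subsequence satisfies $V^i_t\to V_t$.
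\item[(F2)] \emph{Avoidance} (\cite[\S10]{I94}, \cite{HW}). If $N_t$ is a smooth MCF of closed hypersurfaces and $s<t$, then
\[\dist(\supp\mu_t,N_t)\geq \exp(n(t-s))\dist(\supp\mu_s,N_s).\]
If $\supp\mu_s\subset N_s$, then $\supp\mu_t\subset N_t$. A flow supported in a closed ball of radius less than $\pi/2$ stays there and vanishes in finite time.
\item[(F3)] \emph{Regularity} (\cite{Brakke,KT,T14}). If integral Brakke flows converge on an open time interval to a smooth MCF of multiplicity one, then on compact subintervals they are eventually smooth with multiplicity one, and they converge smoothly.
\item[(F4)] \emph{Maximum principle} (\cite{White}). Let $V$ be a stationary $n$-varifold in an open subset of $S$. If the restriction of a smooth function $q$ to $\supp\|V\|$ has a local minimum at $z$, and $\nabla q(z)\neq0$, then the trace of $\nabla^2q(z)$ over $\nabla q(z)^\perp$ is nonnegative.
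\end{enumerate}
In (F4) it suffices that $q$ has a second order Taylor expansion at $z$. Indeed, one may apply the statement to the Taylor polynomial plus an arbitrarily small positive multiple of $\dist(\cdot,z)^2$.

\begin{lem}\label{weakstrong}
A phase flow that starts from a smooth domain $D$ with connected boundary agrees with the smooth MCF $N_t=\partial D_t$ of $\partial D$ while the latter exists. That is, $\Omega_t=D_t$ and $\mu_t=\Hn\llcorner N_t$.
\end{lem}

\begin{proof}
By (F2), $\supp\mu_t\subset N_t$, so $\one_{\Omega_t}$ is constant on each side of $N_t$. Continuity in $t$ gives $\Omega_t=D_t$, and hence $\mu_t\geq\Hn\llcorner N_t$. For a.e.\ $t$ the mean curvature of $V_t$ is normal to $N_t$ \cite[5.8]{Brakke}, so $\mu_t$ is a constant multiple of $\Hn\llcorner N_t$ by the constancy theorem. Brakke's inequality with test function $1$ now shows that $\mu_t(S)/\Hn(N_t)$ is nonincreasing. Its initial value is $1$.
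\end{proof}

\subsection{The Allen-Cahn equation and its singular limit}\label{sec:AC}
Stationary solutions of \eqref{PAC} solve
\begin{equation}\label{AC}
\e^2\Delta u+u-u^3=0.\tag{AC}
\end{equation}
Those other than $\pm1$ satisfy $|u|<1$. Integrating the equation shows that the nonconstant ones change sign. The first Dirichlet eigenvalue of $H_y$ is $n+1$. Thus, for $\e^{-2}>n+1$, there is a unique positive solution in $H_y$ with zero boundary values \cite{BO}, and it depends only on $x\cdot y$. We define $g_y$ to be its odd extension. By \cite{CGGM}, these are the nonconstant solutions of least energy.

To a function $u$ we associate the measure and the \emph{discrepancy}
\[\mu_{\e,u}=\frac1{2\sigma}\Big(\frac\e2|\nabla u|^2+\frac{W(u)}\e\Big)dx,\qquad \xi_{\e,u}=\frac\e2|\nabla u|^2-\frac{W(u)}\e,\]
as well as the varifold $V_{\e,u}$ with weight $\mu_{\e,u}\llcorner\{\nabla u\neq0\}$ and planes $(\nabla u)^\perp$.

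Let $D$ range over a family of smooth domains that is compact in the smooth topology, and let $d_D$ be the signed distance to $\partial D$, positive in $D$. Fix a smooth odd function $\vartheta$ with $0\leq\vartheta'\leq1$, equal to the identity near $0$. We take $\vartheta'$ supported in so small an interval that every $\vartheta\circ d_D$ is smooth. Let $u_{\e,D}$ be the solution of \eqref{PAC} with
\[u_{\e,D}(\cdot,0)=\tanh\big(\vartheta\circ d_D/(\sqrt2\,\e)\big).\]
These are the usual well prepared data, with nonpositive discrepancy.

\begin{thm*}[{\cite{I93,T03,TT}; for Riemannian manifolds see \cite{PP} and \cite[\S2.1]{CG1}}]
Let $\e_i\downarrow0$, let $D_i\to D$ in the family, and put $u_i=u_{\e_i,D_i}$. Along a subsequence there is a phase flow starting from $D$, with bound depending only on $\Hn(\partial D)$, such that for all $t\geq0$
\[\mu_{\e_i,u_i(\cdot,t)}\to\mu_t\qquad\text{and}\qquad u_i(\cdot,t)\to2\cdot\one_{\Omega_t}-1\ \text{ in }L^1.\]
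For a.e.\ $t$, a further subsequence satisfies, at time $t$,
\begin{equation}\label{goodtime}
\sup_i\int_S\e_i|\partial_tu_i|^2<\infty,\qquad\int_S|\xi_{\e_i,u_i}|\to0,\qquad V_{\e_i,u_i}\to V_t.
\end{equation}
\end{thm*}

We call such a phase flow an \emph{Allen-Cahn limit} of the domains $D_i$.

\subsection{Reflection inequalities}

\begin{defi}
A function $u$ on $S$ is \emph{polarized} in the direction $e\in S$ if $u\geq u\circ r_e$ in $H_e$. A set is polarized if its indicator function is.

A $C^1$ function $u$ is \emph{strictly polarized} in the direction $e$ if $u>u\circ r_e$ in $H_e$ and $\nabla u\cdot e>0$ on $\partial H_e$. A smooth domain $D$ is strictly polarized if $r_e(\overline D)\cap H_e\subset D$ and $\nu_D\cdot e>0$ on $\partial D\cap\partial H_e$.

For $\kappa\in(0,1)$, a function or set is \emph{$(e,\kappa)$-monotone} if it is polarized in every direction $e'$ with $e'\cdot e>\kappa$.
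\end{defi}

Distinct points $x,x'\in S$ are exchanged by the reflection in the direction $(x-x')/|x-x'|$. Hence $u$ is $(e,\kappa)$-monotone if and only if
\begin{equation}\label{cone}
u(x)\geq u(x')\quad\text{whenever}\quad(x-x')\cdot e>\kappa|x-x'|.
\end{equation}

\begin{lem}\label{polar}
\begin{enumerate}
\item[(i)] Strict polarization is an open condition, jointly in $e$ and in the function or domain, for the $C^1$ topology.
\item[(ii)] Polarization in the direction $e$ is preserved by \eqref{PAC}. It is strict at positive times unless the initial datum is $r_e$-invariant.
\item[(iii)] If $D$ is polarized in the direction $e$, so is $u_{\e,D}(\cdot,t)$ for all $t\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For functions, the condition says that $(u-u\circ r_e)/(x\cdot e)$, extended by $2\nabla u\cdot e$ on $\partial H_e$, is positive on $S$. This quotient is continuous in $(x,e,u)$.

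For domains, the condition on the normal is clearly open. Suppose that $D_i\to D$, $e_i\to e$, and that $x_i\in H_{e_i}\setminus D_i$ satisfy $r_{e_i}x_i\in\overline{D_i}$ and $x_i\to x$. Strict polarization of $D$ forces $x\in\partial H_e$, and then $x\in\partial D$. Take defining functions $\rho_i\to\rho$ in $C^1$, positive inside. Then
\[0\geq\frac{\rho_i(x_i)-\rho_i(r_{e_i}x_i)}{2\,x_i\cdot e_i}\longrightarrow\nabla\rho(x)\cdot e>0,\]
which is a contradiction.

(ii) The difference $u-u\circ r_e$ solves a linear parabolic equation in $H_e$ and vanishes on $\partial H_e$. Apply the strong maximum principle and the Hopf lemma.

(iii) Let $x\in H_e$, and let $z\in\overline D$ be nearest to $r_ex$. If $z\in\overline{H_e}$, then $|x-z|\leq|r_ex-z|$. Otherwise $r_ez\in\overline D$ and $|x-r_ez|=|r_ex-z|$. So $\dist(x,D)\leq\dist(r_ex,D)$. The same argument applies to $S\setminus D$ and $-e$. Thus $d_D$ is polarized, hence so is $u_{\e,D}(\cdot,0)$, and (ii) applies.
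\end{proof}

\section{Gradient flows and reflection inequalities}\label{sec:gradient}

\subsection{Convergence to ground states}
Whenever $\e$ is fixed, we assume $\e^{-2}>n+1$. The first part of the next lemma is a Frankel-type property; compare \cite{H}.

\begin{lem}\label{elliptic}
\begin{enumerate}
\item[(i)] If $v_1\geq v_2$ are distinct solutions of \eqref{AC}, then $\min v_1>\max v_2$.
\item[(ii)] Let $v$ be a nonconstant solution of \eqref{AC} which is polarized in a nonempty open set of directions. Then $v=g_y$ for some $y$, and $v$ is strictly polarized in every direction of $H_y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $R\in SO(n+2)$ we have $\int v_1\circ R>\int v_2$. So $v_1\circ R\geq v_2$ implies $v_1\circ R>v_2$, by the strong maximum principle. The set of such $R$ is therefore open and closed, and it contains the identity. Hence it is the whole group.

(ii) Put $b=\int_Sv(x)\,x\,dx$, so that $b\cdot e=\int_{H_e}(v-v\circ r_e)\,x\cdot e$. If $v$ is polarized in the direction $e$, Lemma \ref{polar}(ii) gives two cases: either the polarization is strict and $b\cdot e>0$, or $v$ is $r_e$-invariant and $b\cdot e=0$. The reflections in an open set of directions generate $O(n+2)$, so the first case occurs for some $e$. Let $y=b/|b|$. The directions of strict polarization form a nonempty, open and relatively closed subset of $H_y$, hence all of $H_y$. Thus $v(x)>v(x')$ whenever $(x-x')\cdot y>0$, and $v$ is a strictly increasing function of $x\cdot y$.

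Each of $v$ and $g_y$ is positive on a ball centered at $y$ and negative outside its closure. Label them $v_1,v_2$ so that $\{v_2>0\}\subset\{v_1>0\}$. Since $(s-s^3)/s$ decreases for $s>0$, a positive solution in a ball lies above the positive solution with zero boundary values, by the comparison argument of \cite{BO}. So $v_1\geq v_2$ on $\{v_2>0\}$, and $-v_2\geq-v_1$ on $\{v_1<0\}$. It follows that $v_1\geq v_2$ on $S$. Both change sign, so they coincide by (i).
\end{proof}

\begin{prop}\label{dichotomy}
Let $u$ solve \eqref{PAC} for $t\geq0$, with $|u|\leq1$ and with $u(\cdot,0)$ strictly polarized in the direction $e$. As $t\to+\infty$, $u(\cdot,t)$ converges smoothly to $1$, to $-1$, or to a ground state $g_y$. In the last case $y\cdot e>0$, and for every $e'\in H_y$ the function $u(\cdot,t)$ is eventually strictly polarized in the direction $e'$.
\end{prop}

\begin{proof}
By parabolic estimates and the decrease of the energy, the $\omega$-limit set of $u$ is nonempty, compact and connected in $C^\infty$, and it consists of solutions of \eqref{AC}. By Lemma \ref{polar}, these are polarized in all directions near $e$. By Lemma \ref{elliptic}, the set is $\{1\}$, $\{-1\}$, $\{0\}$, or a set of ground states.

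If $u\to0$, then the positive function $I(t)=\int_{H_e}(u-u\circ r_e)\,x\cdot e$ tends to zero and satisfies $I'=(\e^{-2}-(n+1)+o(1))I$. This is impossible.

Suppose $g_y$ is a limit point, and let $e'\in H_y$. By Lemmas \ref{elliptic} and \ref{polar}, $u(\cdot,t)$ is strictly polarized in the direction $e'$ from some time on. Any other limit point $g_{y'}$ thus satisfies $y'\cdot e'\geq0$ for all $e'\in H_y$, so $y'=y$. Finally, $y\cdot e'\geq0$ for all $e'$ near $e$, so $y\cdot e>0$.
\end{proof}

\subsection{Odd unstable directions}\label{sec:odd}
We treat the two theorems together.

For Theorem \ref{thm2}, let $X=S$, write $u=u^-+v$, and put $L=\Delta-\e^{-2}W''(u^-)$.

For Theorem \ref{thm1}, let $X=\Sigma$, which is connected by Frankel's theorem. Consider normal graphs of functions $v$ in the direction pointing out of $\Omega$, and put $L=\Delta_\Sigma+|A_\Sigma|^2+n$. A reflection $r_e$ that preserves $\Sigma$ also preserves $\Omega$. Otherwise its fixed set would lie in $\Sigma$, and $\Sigma$ would be an equator. In particular $\Sigma$ meets $\partial H_e$ orthogonally. The manifold with boundary $\Sigma\cap\overline{H_e}$ is connected, being the image of $\Sigma$ under folding across $\partial H_e$.

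In both cases the evolution equation has the form
\begin{equation}\label{abstract}
\partial_tv=Lv+Q(v),
\end{equation}
where $Q$ is a smooth function of $(x,v,\nabla v,\nabla^2v)$ near the zero jet and vanishes there to second order. Choose a basis $e_1,\dots,e_k$ of $F$ consisting of unit normals to hyperplanes of symmetry. The reflections $r_j=r_{e_j}$ preserve \eqref{abstract}.

We write eigenvalues as $L\psi=\lambda\psi$, so that unstable modes have $\lambda>0$. Let $\lambda_0$ be the largest eigenvalue on $X$, with eigenfunction $\psi_0>0$. For $j\geq1$, let $\lambda_j$ be the largest Dirichlet eigenvalue on $X_j=X\cap H_{e_j}$. It is simple. Let $\psi_j$ be the odd extension to $X$ of its positive eigenfunction. All $\psi_j$ are normalized in $L^2(X)$.

\begin{lem}\label{spectral}
We have $\lambda_0>\lambda_j>0$ for $j\geq1$, and $\psi_0,\dots,\psi_k$ are linearly independent.
\end{lem}

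\begin{proof}
For $j\geq1$ the function $\psi_j$ changes sign, so $\lambda_j<\lambda_0$ and $\psi_j\perp\psi_0$. The vector $\int_X\psi_j(x)\,x$ is a positive multiple of $e_j$. This gives independence.

Put $e=e_j$. On $\Sigma$ we have $L(x\cdot e)=|A_\Sigma|^2\,x\cdot e$ and $A_\Sigma\not\equiv0$. Using $x\cdot e$ as a test function gives $\lambda_j>0$. If $u^-\equiv0$, then $\lambda_j=\e^{-2}-(n+1)>0$.

Suppose finally that $u^-$ is nonconstant and $\lambda_j\leq0$. For $b\perp e$, the rotational derivative
\[\zeta_b=(x\cdot b)\,\nabla u^-\cdot e-(x\cdot e)\,\nabla u^-\cdot b\]
is odd under $r_e$ and satisfies $L\zeta_b=0$. It is therefore a multiple of $\psi_j$. So there is a unit vector $y\perp e$ such that $\zeta_b=0$ for all $b\perp e,y$. The corresponding rotations generate $SO(y^\perp)$, and hence $u^-=U(x\cdot y)$. Now $\zeta_y=-(x\cdot e)U'(x\cdot y)$ is a nonzero multiple of $\psi_j$, so $U$ is monotone. By Lemma \ref{elliptic}(ii), $u^-$ is a ground state, contrary to hypothesis.
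\end{proof}

\subsection{A family of ancient solutions}
We use a contraction argument as in \cite{CM}. We add the modes one at a time, so that a mode with zero coefficient contributes no error term.

\begin{prop}\label{ancient}
There are $\eta>0$ and solutions $v_a$ of \eqref{abstract} on $X\times(-\infty,0]$, indexed by $a=(a_0,a')\in[-\eta,\eta]\times[-\eta,\eta]^k$, with the following properties.
\begin{enumerate}
\item[(i)] $v_0=0$, the map $a\mapsto v_a$ is continuous for smooth uniform convergence, and $v_a(\cdot,t)\to0$ smoothly as $t\to-\infty$.
\item[(ii)] $v_{(a_0,a')}(x,t)$ is strictly increasing in $a_0$.
\item[(iii)] If $a'\neq0$, there is $j\geq1$ with $a_j\neq0$ such that, for all $t\leq0$, the function $a_j(v_a-v_a\circ r_j)$ is positive on $X_j$ and has positive inner conormal derivative on $\partial X_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\alpha\in(0,1)$. Using parabolic H\"older norms, put
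\[\|v\|_\gamma=\sup_{t\leq0}\mathrm e^{-\gamma t}\|v\|_{C^{2,\alpha}(X\times[t-1,t])},\]
and define $\|\cdot\|'_\gamma$ in the same way with $C^{0,\alpha}$. Suppose that $\gamma>0$ is not an eigenvalue, and let $\Pi_{<\gamma},\Pi_{>\gamma}$ be the spectral projections of $L$. Then
\[\mathcal R_\gamma q(t)=\int_{-\infty}^t\mathrm e^{(t-s)L}\Pi_{<\gamma}q(s)\,ds-\int_t^0\mathrm e^{(t-s)L}\Pi_{>\gamma}q(s)\,ds\]
is a right inverse of $\partial_t-L$. The resulting $L^2$ bound and the Schauder estimates give $\|\mathcal R_\gamma q\|_\gamma\leq C\|q\|'_\gamma$. For small $v,\tilde v$ and $\beta\geq0$ we also have
\begin{equation}\label{quadratic}
\|Q(v)-Q(\tilde v)\|'_{\beta+\gamma}\leq C(\|v\|_\beta+\|\tilde v\|_\beta)\|v-\tilde v\|_\gamma.
\end{equation}

Fix $0<\delta<\min_j\lambda_j$ such that no interval $(\lambda_j,\lambda_j+\delta]$ contains an eigenvalue. Let $\psi_0^*,\dots,\psi_k^*$ be the basis of $\operatorname{span}\{\psi_j\}$ that is $L^2$-dual to $\{\psi_j\}$. Distinct eigenspaces are orthogonal, so $L\psi_j^*=\lambda_j\psi_j^*$ and $\psi_0^*=\psi_0$.

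Let $v$ be a solution of \eqref{abstract} with $\|v\|_\delta$ small, and let $a_j$ be small. By \eqref{quadratic} with $\beta=\delta$ and $\gamma=\lambda_j$, the map
\[\omega\mapsto\mathcal R_{\lambda_j+\delta}\big[Q(v+a_j\mathrm e^{\lambda_jt}\psi_j^*+\omega)-Q(v)\big]\]
is a uniform contraction of the ball $\{\|\omega\|_{\lambda_j+\delta}\leq|a_j|\}$. Its fixed point $\omega_j$ depends continuously on $(v,a_j)$ and has norm at most $C(\|v\|_\delta+|a_j|)|a_j|$. The function $v+a_j\mathrm e^{\lambda_jt}\psi_j^*+\omega_j$ is again a solution. Starting from $v=0$, perform this step for $j=1,\dots,k$, and last for $j=0$. For small $\eta$ we get solutions
\begin{equation}\label{expansion}
v_a=\sum_{j=0}^k\big(a_j\mathrm e^{\lambda_jt}\psi_j^*+\omega_j\big),\qquad\|\omega_j\|_{\lambda_j+\delta}\leq C|a||a_j|,
\end{equation}
where $\omega_1,\dots,\omega_k$ do not depend on $a_0$. Parabolic regularity gives (i).

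The difference of two solutions solves a linear parabolic equation. By the maximum principle and the Hopf lemma, it suffices to prove the inequalities in (ii) and (iii) for very negative $t$. For (ii), observe that
\[v_{(\tilde a_0,a')}-v_{(a_0,a')}=\mathrm e^{\lambda_0t}\big((\tilde a_0-a_0)\psi_0+O(\mathrm e^{\delta t})\big).\]
For (iii), choose $j$ with $\lambda_j$ minimal among the indices for which $a_j\neq0$. Then $j\geq1$ by Lemma \ref{spectral}. By \eqref{expansion}, we have $v_a=\mathrm e^{\lambda_jt}(\phi+O(\mathrm e^{\delta t}))$ in $C^2$, where $\phi=\sum_{\lambda_i=\lambda_j}a_i\psi_i^*$. The $r_j$-odd part of $\phi$ is a Dirichlet eigenfunction on $X_j$ with eigenvalue $\lambda_j$, so it equals $\langle\phi,\psi_j\rangle\psi_j=a_j\psi_j$. Therefore
\[v_a-v_a\circ r_j=\mathrm e^{\lambda_jt}\big(2a_j\psi_j+O(\mathrm e^{\delta t})\big)\quad\text{in }C^2.\]
The error vanishes on $\partial X_j$, where $\psi_j$ has positive conormal derivative. This proves (iii).
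\end{proof}

\section{Limit flows and their asymptotics}\label{sec:limit}

\subsection{Ordered flows}
We first record what remains of \eqref{cone} in the singular limit. Let $B_{e,\kappa}$ be the band $\{x\in S:(x\cdot e)^2<1-\kappa^2\}$.

\begin{defi}
Let $V$ be an integral $n$-varifold in $S$, and let $\Omega$ satisfy $|D\one_\Omega|\leq\|V\|$. The pair $(V,\Omega)$ is \emph{$(e,\kappa)$-ordered} if
\begin{align}
|(x-x')\cdot e|&\leq\kappa|x-x'|&&\text{for all }x,x'\in\supp\|V\|,\label{chord}\\
\int\zeta(x)\,|\nu_P\cdot e|\,dV(x,P)&=\int\zeta\,e\cdot D\one_\Omega&&\text{for all }\zeta\in C_c(B_{e,\kappa}).\label{flux}
\end{align}
A phase flow is $(e,\kappa)$-ordered if $(V_t,\Omega_t)$ is so for a.e.\ $t$.
\end{defi}

Both conditions pass to limits under varifold and $L^1$ convergence. By (F1), a limit of $(e,\kappa)$-ordered phase flows is $(e,\kappa)$-ordered.

\begin{lem}\label{ordered}
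An Allen-Cahn limit of $(e,\kappa)$-monotone domains is $(e,\kappa)$-ordered.
\end{lem}

\begin{proof}
Fix a time and a subsequence for which \eqref{goodtime} holds. By Lemma \ref{polar}(iii), each $u_i$ satisfies \eqref{cone}.

Suppose that $(x-x')\cdot e>\kappa|x-x'|$. There are neighborhoods $U\ni x$ and $U'\ni x'$ with $\inf_Uu_i\geq\sup_{U'}u_i$ for all $i$. Along a subsequence, either $u_i\geq0$ in $U$ or $u_i\leq0$ in $U'$. Consider the first case, in which $W'(u_i)\leq0$ in $U$. Since $\e_i\partial_tu_i\to0$ in $L^2$, for $0\leq\zeta\in C_c^\infty(U)$ the equation gives
\begin{align*}
\int\zeta\frac{|W'(u_i)|}{\e_i}&=\int\zeta\e_i\partial_tu_i-\e_i\int u_i\Delta\zeta\to0,\\
\e_i\int\zeta|\nabla u_i|^2&=\frac{\e_i}2\int u_i^2\Delta\zeta-\int\zeta u_i\Big(\e_i\partial_tu_i+\frac{W'(u_i)}{\e_i}\Big)\to0.
\end{align*}
The discrepancy tends to zero, so $\mu_t(U)=0$. In the second case $\mu_t(U')=0$ in the same way. This proves \eqref{chord}.

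For $x\in B_{e,\kappa}$, let $e'$ be the normalized projection of $e$ onto $T_xS$. Then $e'\cdot e>\kappa$ and $x\in\partial H_{e'}$, so $\nabla u_i(x)\cdot e\geq0$. Put $\Phi(s)=\frac1{2\sigma}\int_{-1}^s\sqrt{2W}$. The density of $\mu_{\e_i,u_i}$ differs from $|\nabla\Phi(u_i)|$ by at most $|\xi_{\e_i,u_i}|/(2\sigma)$. Hence, for $\zeta\in C_c(B_{e,\kappa})$,
\[\int\zeta\,|\nu_P\cdot e|\,dV_{\e_i,u_i}=\int\zeta\,e\cdot\nabla\Phi(u_i)+o(1).\]
The functions $\Phi(u_i)$ are bounded in $BV$ and converge to $\one_{\Omega_t}$. This proves \eqref{flux}.
\end{proof}

\subsection{Rigidity of stationary limits}
Fix $e$ and write $h(x)=x\cdot e$. For $x,z\in H_e$ define
\[c(x,z)=\frac{1-x\cdot z}{h(x)h(z)}=\frac{|x-z|^2}{2h(x)h(z)}.\]
Then $1+c$ is the hyperbolic cosine of the distance in the hyperbolic metric $h^{-2}g_S$. For an $n$-plane $P\subset T_xS$ put
\[\LP f=\tr_P\nabla^2f+2\,\nabla^P\log h\cdot\nabla^Pf.\]
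Every linear function $\ell$ satisfies $\nabla^2\ell=-\ell\,g_S$ on $S$. Consequently
\begin{equation}\label{conj}
h\,\LP f=\tr_P\nabla^2(hf)+n\,hf.
\end{equation}

\begin{lem}\label{halfspace}
Let $V_1,V_2$ be nonzero stationary $n$-varifolds of finite mass in $H_e$, with supports $M_1,M_2\subset H_e$, and suppose that $\inf_{M_1\times M_2}c>0$. If $V_1$ agrees in some open set with a smooth hypersurface $N$ of multiplicity one, then $N$ is totally geodesic.
\end{lem}

\begin{proof}
Let $f(x)=\min_{z\in M_2}c(x,z)$ for $x\in H_e$. We have $c(x,z)\to\infty$ as $h(z)\to0$, locally uniformly in $x$. So the minimum is attained, and $f$ is locally the minimum of a compact family of smooth functions. It is therefore locally semiconcave. The open set $O=\{f>0\}$ contains $M_1$. The function $w=f^{-3}$ is locally semiconvex in $O$ and bounded on $M_1$.

\smallskip\noindent\emph{Step 1: a two-point inequality.}
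Let $Y$ be either $O$ or $N$. Let $x\in Y$ be a point at which $\varphi=hf|_Y$ has a second order Taylor expansion, and let $z\in M_2$ realize $f(x)$. The function
\[G(x',z')=1-x'\cdot z'-\varphi(x')h(z')\]
is nonnegative on $Y\times M_2$ and vanishes at $(x,z)$. In what follows $f$ and $\varphi$ are evaluated at $x$.

The Hessian $K$ of $G(\cdot,z)$ on $Y$ at $x$ is nonnegative, and the vanishing of the gradient gives $d\varphi(v)=-v\cdot z/h(z)$ for $v\in T_xY$. Next, $G(x,z')=1-z'\cdot(x+\varphi e)$ and $|x+\varphi e|>1$. So the gradient of $G(x,\cdot)$ at $z$ is nonzero, its orthogonal complement in $T_zS$ is $P_0=\{z,x+\varphi e\}^\perp$, and the Hessian of $G(x,\cdot)$ at $z$ is $g_S$. For $v\in T_xY$ and $b\in P_0$, the mixed derivative is
\[-v\cdot b-d\varphi(v)\,b\cdot e=-v\cdot Jb,\qquad\text{where}\quad Jb=b+\frac{b\cdot e}{h(z)}(x-z).\]

Put $m=z+fh(z)e-x$. From $1-x\cdot z=fh(x)h(z)$ we get
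\[m\cdot x=0,\qquad|m|^2=f(f+2)h(z)^2>0.\]
Let $b\in P_0$ and $\tau=b\cdot e/h(z)$. Then $b\cdot z=0$ and $b\cdot x=-\tau(1-x\cdot z)$. It follows that
\[Jb\cdot x=0,\qquad|Jb|=|b|,\qquad Jb\cdot z=-\tau fh(x)h(z),\qquad Jb\cdot e=\tau h(x).\]
Hence $J$ is an isometry from $P_0$ onto $m^\perp\subset T_xS$.

Let $\Gamma\colon P_0\to T_xY$ be linear, and extend it by zero on the normal line of $P_0$. Apply (F4) to $V_2$ and to the function $z'\mapsto G(\exp^Y_x(\Gamma\exp_z^{-1}z'),z')$. For an orthonormal basis $b_1,\dots,b_n$ of $P_0$ we obtain
\begin{equation}\label{twopoint}
\sum_{i=1}^n\big(K(\Gamma b_i,\Gamma b_i)-2\,\Gamma b_i\cdot Jb_i\big)+n\geq0.
\end{equation}

\smallskip\noindent\emph{Step 2: at a.e.\ point of $O$, $\LP w\geq0$ for every $P$.}
Take $Y=O$. By Alexandrov's theorem, Step 1 applies at a.e.\ $x$. At such a point,
\[\nabla f=-\frac m{h(x)h(z)},\qquad|\nabla f|^2=\frac{f(f+2)}{h(x)^2}.\]
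Also $K=(x\cdot z)g_S-h(z)\nabla^2\varphi$, so \eqref{conj} gives $\tr_PK=n-h(x)h(z)\LP f$. Choose $\Gamma=\pi_PJ$, and put $\hat m=m/|m|$. The vectors $Jb_1,\dots,Jb_n,\hat m$ form an orthonormal basis of $T_xS$, and $K\geq0$. Therefore
\[\sum_iK(\Gamma b_i,\Gamma b_i)\leq\tr_PK,\qquad\sum_i\Gamma b_i\cdot Jb_i=n-|\pi_P\hat m|^2.\]
Now \eqref{twopoint} yields $h(x)h(z)\LP f\leq2|\pi_P\hat m|^2=2|\nabla^Pf|^2/|\nabla f|^2$. From $(h(x)-h(z))^2\leq|x-z|^2=2fh(x)h(z)$ we get $h(x)\leq2(f+1)h(z)$. Thus
\[\LP f\leq\frac{4(f+1)}{f(f+2)}|\nabla^Pf|^2\leq\frac4f|\nabla^Pf|^2,\]
and $\LP w=-3f^{-4}\big(\LP f-4|\nabla^Pf|^2/f\big)\geq0$.

\smallskip\noindent\emph{Step 3: $f$ is locally constant on $N$.}
Let $\rho_\delta$ be a smooth probability density on $SO(n+2)$ supported within distance $\delta$ of the identity. Put $w_\delta(x)=\int w(Rx)\rho_\delta(R)\,dR$. On a given compact subset of $O$, these functions are smooth for small $\delta$ and converge uniformly to $w$. The second difference quotients of $w$ along geodesics are locally bounded below. By Fatou's lemma,
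\[\tr_P\nabla^2w_\delta(x)\geq\int\tr_{RP}\nabla^2w(Rx)\,\rho_\delta(R)\,dR.\]
Since $w$ is locally Lipschitz and $\log h$ is smooth, Step 2 gives $\LP w_\delta\geq-C\delta$ at every point of the compact set and for every $P$.

For $\zeta\in C_c^\infty(O)$, test the stationarity of $V_1$ with $\zeta^2h^2w_\delta\nabla w_\delta$:
\[0=\int h^2\big(\zeta^2w_\delta\LP w_\delta+\zeta^2|\nabla^Pw_\delta|^2+2\zeta w_\delta\nabla^P\zeta\cdot\nabla^Pw_\delta\big)\,dV_1.\]
By the Cauchy--Schwarz inequality,
\[\limsup_{\delta\to0}\int\zeta^2h^2|\nabla^Pw_\delta|^2\,dV_1\leq4\sup_{M_1}w^2\int h^2|\nabla\zeta|^2\,d\|V_1\|.\]
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $s>0$ the set $M_1\cap\{h\geq s\}$ is compact in $O$, so we may choose $\zeta=\chi(h/s)$ near $M_1$. The right side is then at most $C\|V_1\|(\{s\leq h\leq2s\})$, with $C$ independent of $s$. This tends to zero as $s\downarrow0$. By lower semicontinuity of the Dirichlet integral on $N$, the function $w|_N$ is locally constant.

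\smallskip\noindent\emph{Step 4: conclusion.}
By Step 3, we may apply Step 1 with $Y=N$ at any $x\in N$. Near $x$ we have $G(x',z)=1-x'\cdot(x+m)$. Hence $T_xN=m^\perp$ and $K=g_N-m\cdot A_N$, where $A_N$ is the vector-valued second fundamental form of $N$ in $S$. Since $N$ is minimal, $\tr K=n$. So equality holds in \eqref{twopoint} for $\Gamma=J$. The derivative of the left side with respect to $\Gamma$ must vanish there, which gives $K=g_N$. As $m\neq0$, we conclude that $A_N(x)=0$.
\end{proof}

\begin{prop}\label{rigidity}
Let $(V,\Omega)$ be $(e,\kappa)$-ordered, with $V$ stationary and nonzero. Then there is $y\in H_e$ such that $\Omega=H_y$ and $\|V\|=\Hn\llcorner\partial H_y$.
\end{prop}

\begin{proof}
Write $M=\supp\|V\|$ and $B=B_{e,\kappa}$. By \eqref{chord}, $|\pi_Pe|\leq\kappa$ for $V$-a.e.\ $(x,P)$. Thus $(\nu_P\cdot e)^2\geq1-\kappa^2-h^2>0$ a.e.\ in $B$. By \eqref{flux}, $\|V\|\llcorner B$ is concentrated on $\partial^*\Omega$. At $\Hn$-a.e.\ point of $\partial^*\Omega\cap B$, the density $\theta$ of $V$ is at least one, the two tangent planes agree, and \eqref{flux} reads $\theta|\nu_\Omega\cdot e|=\nu_\Omega\cdot e$. Therefore
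\begin{equation}\label{graph}
\theta=1\quad\text{and}\quad\nu_\Omega\cdot e\geq\sqrt{1-\kappa^2-h^2}\qquad\text{a.e.\ on }\partial^*\Omega\cap B.
\end{equation}
Take local coordinates in $B$ in which $\nabla h$ is the last coordinate field. The last component of the normal of $\Omega$ is then bounded below by a positive constant. So the boundary of $\Omega$ is a Lipschitz graph \cite[Theorem 4.8]{Giusti}. This graph is stationary, hence smooth by the De Giorgi--Nash and Schauder estimates. Thus $V$ is a smooth embedded minimal hypersurface of multiplicity one in $B$.

Testing stationarity with $\nabla h$ gives $\int h\,d\|V\|=0$. So $M$ meets both of $H_{\pm e}$ or neither. Moreover $M$ meets $\partial H_e$, since otherwise the same identity would apply to the part of $V$ in each hemisphere. If $x\in M\cap H_e$ and $z\in r_e(M)\cap H_e$, then \eqref{chord} gives
\[4h(x)h(z)\leq(h(x)+h(z))^2\leq\kappa^2|x-r_ez|^2=\kappa^2\big(|x-z|^2+4h(x)h(z)\big).\]
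Hence $c(x,z)\geq2(\kappa^{-2}-1)>0$. Apply Lemma \ref{halfspace} to the restrictions of $V$ and $(r_e)_\#V$ to $H_e$, in both orders. We find that $M\cap B$ is totally geodesic away from $\partial H_e$. Any remaining point is a limit of such points, or has a neighborhood in $M$ contained in $\partial H_e$. So all of $M\cap B$ is totally geodesic.

Since $n\geq2$, every equator has connected intersection with $B$, and any two equators have a common point in $\partial H_e$. As $M\cap B$ is embedded and closed in $B$, we conclude that $M\cap B=\partial H_y\cap B$ for a single equator $\partial H_y$.

It remains to consider $M\setminus B$. On $H_e$ put $q=(x\cdot y)/h$, so that $\LP q=0$ by \eqref{conj}. Choose $0\leq\zeta\in C_c^\infty(H_e)$ equal to $1$ near $H_e\setminus B$. Then $q\nabla\zeta=0$ on $M$. Testing with $\zeta h^2q\nabla q$ gives $\int\zeta h^2|\nabla^Pq|^2\,dV=0$. Testing next with $\zeta q^2\nabla h$ gives $\int\zeta q^2h\,d\|V\|=0$. Thus $M\cap H_e\subset\partial H_y$, and the same holds in $H_{-e}$. By the constancy theorem and \eqref{graph}, $\|V\|=\Hn\llcorner\partial H_y$ and $\Omega$ is one of the two hemispheres. Choose the sign of $y$ so that $\Omega=H_y$. Then $y\cdot e>0$ by \eqref{graph}.
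\end{proof}

\subsection{Convergence to an equator}
The next lemma prevents a flow from drifting along the family of equators. Its estimate is independent of the length of the time interval.

\begin{lem}\label{trap}
Let $0<\delta\leq1/10$. Suppose that a phase flow starts at time $t_0$ from a smooth $(y,\delta)$-monotone domain with connected boundary. Let $T>t_0$, and assume either that $|\Omega_T|=|S|/2$ or that $\mu_t\neq0$ for all $t$. Then on $[t_0,T]$ the flow is smooth with multiplicity one, and $\Omega_t$ is the region on the side of $y$ bounded by a graph over $\partial H_y$ of $C^1$ norm at most $C(n)\delta$.
\end{lem}

\begin{proof}
Let $N_t=\partial D_t$, $t_0\leq t<t^*$, be the maximal smooth flow of the initial boundary. By Lemma \ref{weakstrong}, it agrees with the given flow. It also agrees with an Allen-Cahn limit of the constant sequence $D_{t_0}$. By Lemma \ref{polar}(iii), every $D_t$ is therefore $(y,\delta)$-monotone. It follows that
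\begin{equation}\label{smallchord}
|(x-x')\cdot y|\leq\delta|x-x'|\qquad\text{for }x,x'\in N_t.
\end{equation}
Indeed, if $(x-x')\cdot y>\delta|x-x'|$, then moving $x'$ slightly into $D_t$ and $x$ slightly out of it contradicts \eqref{cone}.

For $t\leq T$ with $t<t^*$, the hypersurface $N_t$ meets $\partial H_y$. Otherwise, being connected, it would lie in a ball of radius less than $\pi/2$. By (F2) the flow would then vanish in finite time, and $\one_{\Omega_T}$ would be constant outside that ball. This contradicts either assumption.

By \eqref{smallchord}, we now have $|x\cdot y|\leq2\delta$ and $|\pi_{T_xN_t}y|\leq\delta$ on $N_t$. So projection along meridians is a covering map from $N_t$ to the simply connected equator $\partial H_y$, and $N_t$ is a graph of $C^1$ norm at most $C\delta$. By monotonicity, $D_t$ is on the side of $y$. The graph function solves a uniformly parabolic quasilinear equation. Hence all its derivatives are bounded away from the initial time \cite{LSU}, and $t^*>T$.
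\end{proof}

The hemisphere $H_y$ is strictly polarized in every direction of the compact set $\{e': e'\cdot y\geq\delta\}$. By Lemma \ref{polar}(i), it has an open $C^1$ neighborhood $\mathcal U(y,\delta)$ consisting of $(y,\delta)$-monotone domains with connected boundary.

\begin{prop}\label{forward}
Let $(\mu_t,\Omega_t)_{t\geq0}$ be an $(e,\kappa)$-ordered phase flow with $\inf_t\mu_t(S)>0$. Then it is smooth with multiplicity one for large $t$, and $\Omega_t\to H_y$ smoothly as $t\to+\infty$, for some $y\in H_e$.
\end{prop}

\begin{proof}
By (F1) there are $t_i\to\infty$ such that $(\mu_{t_i+t},\Omega_{t_i+t})_{t\geq-1}$ converges to an $(e,\kappa)$-ordered phase flow. Since $\mu_t(S)$ is nonincreasing, the limit has constant positive mass. By Brakke's inequality its mean curvature vanishes for a.e.\ $t$, and so its measures are nonincreasing in $t$. Having constant mass, they are independent of $t$. By Proposition \ref{rigidity}, the limit is the static flow $(\Hn\llcorner\partial H_y,H_y)$, with $y\in H_e$.

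By (F3), for large $i$ the flow is smooth with multiplicity one near time $t_i$, and $\Omega_{t_i}\to H_y$ smoothly. Given $\delta$, choose $i$ with $\Omega_{t_i}\in\mathcal U(y,\delta)$ and apply Lemma \ref{trap} for every $T>t_i$. This gives convergence in $C^1$, and parabolic estimates give smooth convergence.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We use the basis $e_1,\dots,e_k$ of Section \ref{sec:odd} and the solutions $v_a$ of Proposition \ref{ancient}, decreasing $\eta$ when necessary.

\subsection{Connecting orbits of the Allen-Cahn equation}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u_a$ be the eternal solution of \eqref{PAC} which equals $u^-+v_a$ for $t\leq0$. We may assume $|u_a|<1$. Let $A^\pm$ be the set of parameters for which $u_a\to\pm1$ as $t\to+\infty$. We have $a\in A^\pm$ if and only if $\pm u_a(\cdot,t)>0$ for some $t$. So both sets are relatively open.

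Let $a'=0$ and $a_0>0$. Then $u_a>u^-$. Any forward limit point $v$ satisfies $v\geq u^-$ and has less energy than $u^-$. By Lemma \ref{elliptic}(i), $\min v>\max u^-\geq0$, so $v=1$. Thus $(a_0,0)\in A^+$, and likewise $(-a_0,0)\in A^-$. Choose $\rho\in(0,\eta]$ such that $(\pm\eta,a')\in A^\pm$ for all $a'\in[-\rho,\rho]^k$.

Fix such an $a'\neq0$. By connectedness, there is $a_0$ with $(a_0,a')\notin A^+\cup A^-$. By Propositions \ref{ancient}(iii) and \ref{dichotomy}, the corresponding solution converges to a ground state $g_y$, and
\begin{equation}\label{sign}
a_j\,(y\cdot e_j)>0\quad\text{for some }j\geq1.
\end{equation}

This value of $a_0$ is unique. Otherwise Proposition \ref{ancient}(ii) gives solutions $u<\tilde u$ that both converge to ground states. The limits are ordered and have mean zero, so they are equal. The linearized operator at a ground state has sign-changing functions in its kernel, which come from rotations. Its largest eigenvalue $\lambda$ is therefore positive. If $\phi>0$ is the corresponding eigenfunction, then $I=\int(\tilde u-u)\phi$ is positive, tends to zero, and satisfies $I'=(\lambda+o(1))I$. This is impossible.

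Denote this value by $s(a')$, and put $s(0)=0$. The graph of $s$ is the complement of $A^+\cup A^-$ in $[-\eta,\eta]\times[-\rho,\rho]^k$. It is compact, so $s$ is continuous. For $p\in F\cap S$, put $a'(p)=\rho\,(p\cdot e_1,\dots,p\cdot e_k)\neq0$. Let $u_p$ be the solution with parameter $(s(a'(p)),a'(p))$, and let $g_{y(p)}$ be its limit.

Suppose $p_i\to p$, and let $e'\in H_{y(p)}$. By Proposition \ref{dichotomy}, $u_p$ is strictly polarized in the direction $e'$ at some time. The same then holds for $u_{p_i}$ when $i$ is large, so $y(p_i)\cdot e'>0$. Since $e'$ is arbitrary, $y(p_i)\to y(p)$.

Finally, by \eqref{sign}, for each $p$ there is $j$ with $(p\cdot e_j)(\pi_Fy(p)\cdot e_j)>0$. So the segment from $p$ to $\pi_Fy(p)$ avoids the origin. This gives the homotopy.
\end{proof}

\subsection{Brakke flows with prescribed forward limit}
Brakke flows need not depend continuously on their initial data. We therefore apply the degree argument for positive $\e$ and at a finite time.

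\begin{proof}[Proof of Theorem \ref{thm1}]
For $a$ in the sphere $Z=\{a\in\R^{k+1}:|a|=\eta\}$, let $D_a$ be the domain close to $\Omega$ bounded by the graph of $v_a(\cdot,0)$. In Fermi coordinates $(x,s)$ near $\Sigma$, this domain is $\{s<v_a(x,0)\}$. The reflection $r_j$ acts by $(x,s)\mapsto(r_jx,s)$, and $H_{e_j}$ corresponds to $\{x\in X_j\}$. By Proposition \ref{ancient}(iii):
\begin{equation}\label{strictD}
\text{if }a'\neq0,\text{ then }D_a\text{ is strictly polarized in some direction }\sgn(a_j)e_j,\ a_j\neq0.
\end{equation}

\smallskip\noindent\emph{Step 1: the poles.}
Let $a=(\pm\eta,0)$, and consider any phase flow starting from $D_a$. By Proposition \ref{ancient}(ii), $d=\dist(\partial D_a,\Sigma)>0$. By (F2), $\dist(\supp\mu_t,\Sigma)\geq \mathrm e^{nt}d$. So $\mu_t=0$ for $t\geq T_0$, where $T_0$ does not depend on the flow. The function $\one_{\Omega_t}$ is constant on the $d$-neighborhood of $\Sigma$, and by continuity this constant is independent of $t$. Hence, for $t\geq T_0$, we have $\Omega_t=S$ if $a_0=\eta$, and $\Omega_t=\emptyset$ if $a_0=-\eta$.

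\smallskip\noindent\emph{Step 2: prescribing volume and center of mass at a finite time.}
Fix $T\geq T_0$. Define a continuous map $\Psi=(\Psi_0,\dots,\Psi_k)\colon Z\to\R^{k+1}$ by
\[\Psi_0(a)=\int_Su_{\e,D_a}(x,T)\,dx,\qquad\Psi_j(a)=\int_Su_{\e,D_a}(x,T)\,x\cdot e_j\,dx\quad(j\geq1).\]
By Step 1 and the convergence theorem of Section \ref{sec:AC}, $a_0\Psi_0(a)>0$ at both poles for all small $\e$. At any other point of $Z$, \eqref{strictD} and Lemma \ref{polar} give $a_j\Psi_j(a)>0$ for some $j$. So the segment from $a$ to $\Psi(a)$ always avoids the origin, and $\Psi/|\Psi|$ has degree one. Hence there is $a_{\e,T}\in Z$ at which $\Psi$ is a positive multiple of $(0,p\cdot e_1,\dots,p\cdot e_k)$.

Let $\e\downarrow0$ along a subsequence for which $a_{\e,T}\to a_T$. An Allen-Cahn limit of the domains $D_{a_{\e,T}}$ is a phase flow $(\mu^T_t,\Omega^T_t)_{t\geq0}$ that starts from $D_{a_T}$ and satisfies
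\begin{equation}\label{balanced}
|\Omega_T^T|=\frac{|S|}2,\qquad\pi_F\int_{\Omega^T_T}x\,dx\in[0,\infty)\,p.
\end{equation}
Its bound is independent of $T$. By the isoperimetric inequality, $\mu^T_t(S)\geq\mu^T_T(S)\geq\Hn(S^n)$ for $t\leq T$.

\smallskip\noindent\emph{Step 3: the eternal flow.}
Choose $T_i\to\infty$ such that $a_{T_i}\to a$ and, by (F1), the flows converge to a phase flow $(\mu_t,\Omega_t)_{t\geq0}$. It starts from $D_a$, and $\mu_t(S)\geq\Hn(S^n)$ for all $t$. By Step 1, $a$ is not a pole. By \eqref{strictD} and Lemma \ref{polar}(i), there are $e\in F\cap S$, $\kappa\in(0,1)$ and an open neighborhood of $a$ in $Z$ on which all the domains are $(e,\kappa)$-monotone.

For large $i$ this neighborhood contains $a_{T_i}$. It therefore contains all but finitely many of the parameters $a_{\e,T_i}$ used to define $\mu^{T_i}$. By Lemma \ref{ordered}, these flows are $(e,\kappa)$-ordered, and so is their limit. By Proposition \ref{forward}, the limit is eventually smooth with multiplicity one, and $\Omega_t\to H_y$ smoothly for some $y$ with $y\cdot e>0$. In particular $\pi_Fy\neq0$.

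For $t\leq0$, let $\Omega_t$ be the domain bounded by the graph of $v_a(\cdot,t)$, and let $\mu_t=\Hn\llcorner\partial\Omega_t$. The two definitions agree at $t=0$. Together they give an eternal integral Brakke flow satisfying (i) and (ii).

\smallskip\noindent\emph{Step 4: identification of the equator.}
Let $0<\delta\leq1/10$. Choose a large time $t_0$ such that the flow is smooth near $t_0$ and $\Omega_{t_0}\in\mathcal U(y,\delta)$. By (F3), for large $i$ the flow $\mu^{T_i}$ is smooth with multiplicity one near $t_0$, and $\Omega_{t_0}^{T_i}\in\mathcal U(y,\delta)$. By \eqref{balanced}, Lemma \ref{trap} applies on $[t_0,T_i]$. It gives $|\Omega^{T_i}_{T_i}\triangle H_y|\leq C\delta$. Since $\delta$ is arbitrary, $\Omega_{T_i}^{T_i}\to H_y$ in $L^1$. The vector $\int_{H_y}x\,dx$ is a positive multiple of $y$, so \eqref{balanced} gives $\pi_Fy\in[0,\infty)\,p$. As $\pi_Fy\neq0$, this proves (iii).
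\end{proof}

\subsection{Final remarks}
By Lemma \ref{spectral}, the solution $u^-$ in Theorem \ref{thm2} has Morse index at least $k+1$. When equality holds, the construction accounts for the whole unstable manifold.

\begin{prop}\label{complete}
Suppose that $u^-$ has Morse index $k+1$. Every solution of \eqref{PAC} that converges to $u^-$ exponentially fast in $C^0$ as $t\to-\infty$ is a time translate of some $u_a$ with $a\in[-\eta,\eta]\times[-\rho,\rho]^k$. Its forward limit is $1$ if $a_0>s(a')$, it is $-1$ if $a_0<s(a')$, and it is a ground state if $a_0=s(a')$ and $a\neq0$.
\end{prop}

\begin{proof}
The last sentence follows from Section \ref{sec:proof2}, since the regions above and below the graph of $s$ are connected. Write the solution as $u^-+v$. By parabolic estimates, $\|v\|_\gamma<\infty$ for some $\gamma\in(0,\delta]$, with $\delta$ as in Proposition \ref{ancient}. After a time translation this norm is as small as we wish.

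By hypothesis, $\Pi=\Pi_{>\gamma}$ is the projection onto $\operatorname{span}\{\psi_j\}$. By \eqref{expansion}, $\Pi v_a(\cdot,0)=\sum a_j\psi_j^*+O(|a|^2)$. Brouwer's theorem then gives a small $a$ with $\Pi v_a(\cdot,0)=\Pi v(\cdot,0)$. The function $v-v_a-\mathcal R_\gamma(Q(v)-Q(v_a))$ is annihilated by $\partial_t-L$, is $O(\mathrm e^{\gamma t})$, and has zero projection at $t=0$. So it vanishes. By \eqref{quadratic},
\[\|v-v_a\|_\gamma\leq C(\|v\|_\gamma+\|v_a\|_\gamma)\|v-v_a\|_\gamma,\]
which forces $v=v_a$.
\end{proof}

For small $\e$, the solution vanishing on a Clifford torus in $S^3$ has index $5$ (see \cite[Lemma 1]{CG1}), and $k=4$. Hence each segment in the $a_0$ direction with $a'\neq0$ contains exactly one parameter leading to a ground state, and these parameters form a punctured $4$-disk. In our coordinates on the unstable manifold, this is the picture proposed in the final remarks of \cite{CG1}.

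We do not know whether a minimal hypersurface without any hyperplane of symmetry must flow to an equator. The symmetry was used only to produce strictly polarized ancient solutions, and the results of Section \ref{sec:limit} do not depend on it. We also leave open whether the orbit from a Clifford solution to a given ground state is unique.

\end{document}
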